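# A maximum principle proof of Nagy's splitting theorem for complex Riemannian foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy's theorem says that a Riemannian foliation with complex leaves on a compact Kähler manifold is locally the product of a totally geodesic foliation and a transversally integrable one. We give a short, self-contained proof. Its only global step is to evaluate the Hessian of one function at a maximum point. One further paragraph extends the theorem to complete Kähler manifolds.

## 1. Introduction

Let $(M,g,J)$ be a connected Kähler manifold with a foliation $\mathcal F$ by complex submanifolds. Vectors tangent to the leaves are *vertical*, and vectors orthogonal to them are *horizontal*. The foliation is *Riemannian* if $(\mathcal L_vg)(x,y)=0$ for vertical $v$ and horizontal $x,y$. It is *transversally integrable* if the horizontal distribution is integrable.

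**Theorem.** *Let $\mathcal F$ be a Riemannian foliation with complex leaves on a Kähler manifold $M$ that is compact or, more generally, complete. Then $(M,\mathcal F)$ is locally holomorphically isometric to a product $(M_1\times M_2,\ \mathcal F_1\times\mathcal F_2)$, where:*

- *each $\mathcal F_i$ is a Riemannian foliation with complex leaves on a Kähler manifold $M_i$;*
- *$\mathcal F_1$ is totally geodesic and $\mathcal F_2$ is transversally integrable.*

*The universal cover splits globally in this way. In particular, if it is irreducible, then $\mathcal F$ is totally geodesic or transversally integrable.*

**Previous results.** The compact case is due to Nagy [N1, Theorem 1.1], whose proof is the only one I know of. After deriving local identities for O'Neill's tensors $A$ and $T$, it develops a bigraded calculus of bundle-valued horizontal forms. An anticommutator formula, horizontal Kähler identities, a cubic identity for $T$ and an integration by parts are used to show that $A$ is parallel. A second computation, with the square of the horizontal differential, then gives $A_X(T_VW)=0$.

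Murphy and Nagy [MN] proved a weaker structure theorem without any global hypothesis, and they note that their argument does not recover the compact theorem. They also give examples, built from open subsets of twistor spaces, to show that the splitting fails on general open manifolds. Totally geodesic foliations on complete manifolds are treated in [N2].

**What is new.** We prove $A_X(T_VW)=0$ first and directly, and the parallelism of $A$ follows at once. The idea is to differentiate in the vertical directions spanned by the values of $A$. In these directions the unwanted component of $T$ is an antiholomorphic section of a positively curved bundle, so it vanishes where its norm is largest. This is the classical Bochner argument, as in [KW].

Thus two short curvature computations (Lemma 2) and one inequality replace the form calculus, the Kähler identities, the cubic identity, the integration and the second computation. The extension to complete manifolds also appears to be new.

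Parts (a)–(c) of Lemma 1 are complex forms of identities in [N1] and [MN, Proposition 2.1], and we prove them from scratch. Beyond the symmetries of the Kähler curvature tensor, the compact case (Sections 2–4) uses only de Rham's decomposition theorem. The complete case (Section 5) also uses the Bonnet–Myers theorem.

## 2. Local identities

Extend all tensors complex-linearly. Write $T^{1,0}M=\mathcal V\oplus\mathcal H$ for the vertical and horizontal parts, and put $\langle E,F\rangle=g(E,\bar F)$. Throughout,
$$E,F,G\in T^{1,0}M,\qquad U,V,W\in\mathcal V,\qquad X,Y,Z\in\mathcal H,$$
while $\xi,\eta$ are arbitrary complex vectors.

Write the Levi-Civita connection as $\nabla=D+S$, where the connection $D$ preserves the vertical and horizontal bundles and each $S_\xi$ interchanges them. Then $Dg=0$ and $DJ=0$. Each $S_\xi$ is $g$-skew and preserves types. In particular $S_{\bar E}=-S_E^*$ on $T^{1,0}M$.

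The expression $S_\xi\eta$ is symmetric on vertical vectors, by integrability. It is skew on horizontal vectors, because $\mathcal F$ is Riemannian. Hence $S_{\bar V}W=S_W\bar V$ and $S_{\bar X}Y=-S_Y\bar X$ have both type $(1,0)$ and type $(0,1)$, so they vanish. Taking adjoints as well, we get
$$S_{\bar V}W=S_{\bar X}Y=0,\qquad S_VX=S_XV=0. \tag{1}$$
Therefore $S_EF=A(E,F)+T(E,F)$, where
$$A:\Lambda^2\mathcal H\to\mathcal V,\qquad T:\operatorname{Sym}^2\mathcal V\to\mathcal H$$
are extended by zero to $T^{1,0}M$. These are O'Neill's tensors [O]. The foliation is totally geodesic exactly when $T=0$, and transversally integrable exactly when $A=0$. Since $\mathcal V$ and $\mathcal H$ are $D$-parallel, the $D$-derivatives of $S,A,T$ have the same symmetries and vanishing components as those just listed.

Expanding $R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$ gives
$$R(\xi,\eta)=R^D(\xi,\eta)+[S_\xi,S_\eta]+\Big\{(D_\xi S)_\eta-(D_\eta S)_\xi+S_{S_\eta\xi-S_\xi\eta}\Big\}. \tag{2}$$
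The term in braces interchanges vertical and horizontal vectors, and the other terms preserve them. Since $M$ is Kähler,
$$R(E,F)=0,\qquad R(E,\bar G)F=R(F,\bar G)E. \tag{3}$$

At each point define orthogonal decompositions $\mathcal V=\mathcal V_1\oplus\mathcal V_2$ and $\mathcal H=\mathcal H_1\oplus\mathcal H_2$ by
$$\mathcal V_1=A(\Lambda^2\mathcal H),\qquad \mathcal H_2=\{X: A(X,\cdot)=0\}.$$

**Lemma 1.** *Let $U\in\mathcal V_1$. Then:*

(a) $S_U=S_{\bar U}=0$ *and* $D_UT=0$.

(b) $D_EA=D_{\bar X}A=D_{\bar U}A=0$.

(c) $2\langle (D_{\bar E}A)(X,Y),W\rangle=\langle X,(D_{\bar Y}T)(E,W)\rangle-\langle Y,(D_{\bar X}T)(E,W)\rangle$.

(d) *$\mathcal V_1,\mathcal V_2$ are smooth subbundles, and $\mathcal H_1,\mathcal H_2$ are $D$-parallel subbundles.*

*Proof.* Since $R(E,F)=0$, the braces in (2) vanish for $(\xi,\eta)=(E,F)$. Apply them to $G$ and separate the vertical and horizontal parts:
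$$(D_EA)(F,G)=(D_FA)(E,G),$$
$$(D_ET)(F,G)-(D_FT)(E,G)=2T(A(E,F),G).$$
A tensor symmetric in its first two arguments and skew in its last two is zero. So the first equation gives $D_EA=0$.

The left side of the second equation vanishes for horizontal $E,F$. Hence $T(A(\cdot,\cdot),\cdot)=0$, which gives $S_U=S_{\bar U}=0$. Differentiating this identity shows that
$$(D_\xi T)(U,\cdot)=0\quad\text{whenever } D_\xi A=0. \tag{4}$$
The second equation now yields $(D_UT)(F,G)=(D_FT)(U,G)=0$. This proves (a).

Next take $(\xi,\eta)=(\bar E,X)$ in (2). By (1), the vector $S_X\bar E-S_{\bar E}X$ lies in $\bar{\mathcal H}\oplus\mathcal V$, so the last term in braces kills $Y$. Therefore
$$\langle R(\bar E,X)Y,W\rangle=\langle (D_{\bar E}A)(X,Y),W\rangle+\langle Y,(D_{\bar X}T)(E,W)\rangle .$$
The left side is symmetric in $X,Y$ by (3). Skew-symmetrizing gives (c).

The right side of (c) vanishes for horizontal $E$, so $D_{\bar X}A=0$ for all $X$. By (4), it then also vanishes if $E\in\mathcal V_1$ or if $W\in\mathcal V_1$. The first case completes (b).

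The second case, together with $D_EA=0$, says that $A^*D_\xi A=0$ for all $\xi$. Hence $A^*A$ is $D$-parallel, and so is its kernel $\ker A\subset\Lambda^2\mathcal H$. Thus $A$ has constant rank, and $\mathcal H_2=\{X: X\wedge\mathcal H\subset\ker A\}$ is $D$-parallel. This proves (d). ∎

## 3. The maximum principle

Let $U$ be a local section of $\mathcal V_1$. By Lemma 1(b),
$$D_E\ \text{ and }\ D_{\bar U}\ \text{ preserve }\mathcal V_1. \tag{5}$$
So $U'=D_{\bar U}U=\nabla_{\bar U}U$ lies in $\mathcal V_1$, and $[U,\bar U]=\overline{U'}-U'$. By Lemma 1(a), $\nabla$ and $D$ agree in the directions $U$, $\bar U$ and $[U,\bar U]$. Hence
$$K:=R(U,\bar U)=R^D(U,\bar U).$$
This is a Hermitian endomorphism of $T^{1,0}M$. It preserves $\mathcal H$ and $\mathcal V_1$, and therefore also $\mathcal V_2$. It has opposite signs on $\mathcal H$ and $\mathcal V_2$:

**Lemma 2.** *We have $\langle KX,X\rangle=|S_{\bar X}U|^2$ for $X\in\mathcal H$, and $\langle KV,V\rangle\le0$ for $V\in\mathcal V_2$.*

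*Proof.* By (3), $KE=R(E,\bar U)U$.

Put $Y=S_{\bar X}U$. By (1), (2) and $S_{\bar U}=0$, the horizontal part of $R(X,\bar U)U$ is $-S_{\bar Y}U$. Hence
$$\langle KX,X\rangle=\langle U,S_YX\rangle=-\langle U,S_XY\rangle=\langle S_{\bar X}U,Y\rangle=|Y|^2 .$$

Now let $V$ be a section of $\mathcal V_2$, and let $W$ be the $\mathcal V_2$-component of $D_{\bar V}U$. Then $[V,\bar U]=D_V\bar U-D_{\bar U}V$ equals $\bar W$ modulo $\mathcal V\oplus\bar{\mathcal V}_1$. By (2) and (5),
$$\langle KV,V\rangle=\langle R^D(V,\bar U)U,V\rangle=-\langle D_{[V,\bar U]}U,V\rangle=-\langle D_{\bar W}U,V\rangle .$$
Write locally $U=\sum_k A(X_k,Y_k)$. Then $\langle D_{\bar W}U,V\rangle=\sum_k\langle (D_{\bar W}A)(X_k,Y_k),V\rangle$, which is symmetric in $V,W\in\mathcal V_2$ by Lemma 1(c). So
$$\langle KV,V\rangle=-\langle D_{\bar V}U,W\rangle=-|W|^2. \qquad ∎$$

**Proposition 3.** *If $M$ is compact, then $T$ takes values in $\mathcal H_2$.*

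*Proof.* Let $\tau$ be the $\mathcal H_1$-component of $T$, and let $f=|\tau|^2$. By Lemma 1(a) and (d), every $U\in\mathcal V_1$ satisfies $\tau(U,\cdot)=0$ and $D_U\tau=0$. Hence
$$\bar Uf=\langle D_{\bar U}\tau,\tau\rangle,\qquad D_UD_{\bar U}\tau=K\cdot\tau+D_{\overline{U'}}\,\tau,$$
where $(K\cdot\tau)(V,W)=K\tau(V,W)-\tau(KV,W)-\tau(V,KW)$. It follows that
$$\operatorname{Hess}f(U,\bar U)=U\bar Uf-\overline{U'}f=|D_{\bar U}\tau|^2+\langle K\cdot\tau,\tau\rangle .$$

Choose a unitary basis $(V_a)$ of $\mathcal V_2$ with $KV_a=\lambda_aV_a$, and put $Z_{ab}=\tau(V_a,V_b)$. Lemma 2 gives $\lambda_a\le 0$ and
$$\operatorname{Hess}f(U,\bar U)\ \ge\ \sum_{a,b}\Big(\langle KZ_{ab},Z_{ab}\rangle-(\lambda_a+\lambda_b)|Z_{ab}|^2\Big)\ \ge\ \sum_{a,b}|S_{\bar Z_{ab}}U|^2. \tag{6}$$

At a maximum point of $f$ the left side is nonpositive. At that point, therefore, every value $Z$ of $\tau$ satisfies
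$$\langle A(Z,Y),U\rangle=-\langle Y,S_{\bar Z}U\rangle=0\qquad\text{for all }Y\in\mathcal H,\ U\in\mathcal V_1 .$$
Taking $U=A(Z,Y)$ shows that $Z\in\mathcal H_2$. But $Z\in\mathcal H_1$, so $Z=0$. The maximum of $f$ is thus zero. ∎

## 4. The splitting

We deduce the Theorem from the fact that $T$ takes values in $\mathcal H_2$.

Since $\mathcal H_2$ is $D$-parallel, each $D_\xi T$ also takes values in $\mathcal H_2$. So Lemma 1(b) and (c) give $(D_\xi A)(X,Y)=0$ for $X,Y\in\mathcal H_1$. The same holds if $X$ or $Y$ lies in $\mathcal H_2$, because $A$ kills this parallel bundle. Hence $DA=0$, and all four bundles $\mathcal V_i,\mathcal H_i$ are $D$-parallel.

Put $\mathcal E_i=\mathcal V_i\oplus\mathcal H_i$.

- For $E\in\mathcal E_1$, the map $S_E=A(E,\cdot)$ has image in $\mathcal E_1$ and kills $\mathcal E_2$.
- For $E\in\mathcal E_2$, the map $S_E=T(E,\cdot)$ has image in $\mathcal E_2$ and kills $\mathcal E_1$.

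The same statements about image and kernel hold for $S_{\bar E}=-S_E^*$. So $\mathcal E_1$ and $\mathcal E_2$ are parallel for $\nabla=D+S$.

De Rham's theorem [dR] says that a parallel orthogonal splitting of the tangent bundle comes from a local Riemannian product, which is global on a complete simply connected manifold. We obtain a product $M_1\times M_2$ with $T^{1,0}M_i=\mathcal E_i$. It is a Kähler product, because $J$ is parallel and preserves both factors.

The two statements above also show that $\nabla=D$ on $\mathcal E_1$ in directions tangent to $M_2$. Thus $\mathcal V_1$ is $\nabla$-parallel along $M_2$, which means that it is pulled back from $M_1$. Likewise $\mathcal V_2$ is pulled back from $M_2$.

Hence $\mathcal F=\mathcal F_1\times\mathcal F_2$, where $\mathcal F_i$ has complex leaves with $(1,0)$-tangent bundle $\mathcal V_i$. The tensor $S$ of $\mathcal F_i$ is the restriction of that of $\mathcal F$, so $\mathcal F_i$ is Riemannian. Finally, $T=0$ on $M_1$ and $A=0$ on $M_2$. This proves the Theorem for compact $M$. ∎

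## 5. Complete manifolds

Compactness was used only to find a maximum of $f$ in Proposition 3. Suppose now that $M$ is merely complete. We may assume $\mathcal V_1\ne0$, since otherwise $\mathcal H_2=\mathcal H$.

By (5) and Lemma 1(a), the real distribution underlying $\mathcal V_1$ is integrable, with totally geodesic complex leaves. Let $L$ be one of these leaves. It is complete. Inequality (6) involves only the Hessian of $f|_L$. So if $L$ is compact, the proof of Proposition 3 gives $f|_L=0$. It therefore suffices to prove the following lemma, which for totally geodesic $\mathcal F$ goes back to Nagy's work (see [N2] and [MN, §4.1]).

**Lemma 4.** *Every such leaf $L$ is compact.*

*Proof.* Let $0\neq U\in\mathcal V_1$. Since $L$ is totally geodesic, $\operatorname{Ric}^L(U,\bar U)=\operatorname{tr}(K|_{\mathcal V_1})$. Choose a unitary basis $(X_i)$ of $\mathcal H$ with $KX_i=\mu_iX_i$. By Lemma 2,
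$$\mu_i=\sum_j|\langle U,A(X_i,X_j)\rangle|^2\ge0 .$$
By Lemma 1(b), $A$ is parallel along $L$. Hence $K\cdot A=0$, that is,
$$KA(X_i,X_j)=(\mu_i+\mu_j)A(X_i,X_j). \tag{7}$$
The vectors $A(X_i,X_j)$ span $\mathcal V_1$, so $K\ge0$ on $\mathcal V_1$. One of them is not orthogonal to $U$, and its eigenvalue is positive. Thus $\operatorname{Ric}^L>0$.

Lemma 2 and (7) determine $K|_{\mathcal V_1}$ algebraically from $U$, $A$ and the metric. So $\operatorname{Ric}^L$ is parallel along $L$, and is therefore bounded below by a positive constant. By the Bonnet–Myers theorem [M], a complete manifold with such a bound is compact. ∎

Hence $T$ takes values in $\mathcal H_2$, and Section 4 proves the Theorem for complete $M$.

**Remark.** The proof of Lemma 3.1 in the arXiv version of [N1] expands forms in a local frame of basic $(p,q)$-forms. A basic $(1,0)$-form $\theta$ satisfies $0=d\theta(V,\bar X)=\theta(S_{\bar X}V)$, so a frame of such forms exists only where $A=0$. That step therefore needs further justification. The proof above does not depend on it.
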